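\documentclass[12pt,a4paper]{amsart}
\usepackage[top=35mm, bottom=30mm, left=30mm, right=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\carr}{carr}
\DeclareMathOperator{\mesh}{mesh}

\begin{document}

\title[Compacta of $\sigma$-finite Hausdorff measure]{A characterization of compacta of $\sigma$-finite Hausdorff measure and an anomaly in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

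\begin{abstract}
Let $X$ be a compact metrizable space and $n\geq 1$. We show that $X$ has $\sigma$-finite $n$-dimensional Hausdorff measure in some compatible metric if and only if any $n$ pairs of disjoint closed sets are separated by a map to the $n$-cube whose fibers over some interior Cantor set are countable. We also study a direct $n$-dimensional analogue of total regularity of curves. It characterizes finite measure when $n\geq 3$, but for $n=2$ it does not even imply $\sigma$-finite measure. As a consequence, there is a two-dimensional continuum which has non-$\sigma$-finite area in every metric, while its product with an arc has finite volume in some metric.
\end{abstract}

\maketitle

\section{Introduction}

The link between dimension and Hausdorff measure is given by a theorem of Szpilrajn \cite{Szp}: a compactum $X$ has dimension at most $n$ exactly when $\HH^{n+1}(X)=0$ for some compatible metric. The critical exponent is more delicate. If $\dim X=n$, then $\HH^n(X)$ is positive in every metric, and it may be infinite in every metric (see e.g. the discussion in \cite{Semmes}). So one asks which compacta can be metrized with finite, or with $\sigma$-finite, $n$-dimensional measure. For finite length, the answer was found by Eilenberg and Harrold in 1943.

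\begin{thm}[\cite{EH}]\label{EH}
A continuum has finite length in some compatible metric if and only if it is totally regular, that is, any two disjoint closed sets are separated by a finite set which avoids any prescribed countable set.
\end{thm}

They also expressed this property by means of real functions with many finite fibers. The theory of spaces of finite length was developed further by Fremlin \cite{Fremlin}, and the corresponding problem for $\sigma$-finite length was studied by Mauldin \cite{Mauldin}. In higher dimensions there are results on the geometry of a given metric of finite measure (see e.g. \cite{DL}), but we know of no published topological characterization.

Our first aim is to solve the $\sigma$-finite problem in all dimensions. An \emph{$n$-frame} in $X$ is a list $(A_1,B_1),\dots,(A_n,B_n)$ of pairs of disjoint closed sets. A map $h=(h_1,\dots,h_n):X\to[-1,1]^n$ \emph{separates} the frame if $h_i=-1$ on $A_i$ and $h_i=1$ on $B_i$ for each $i$.

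\begin{thm}\label{main}
For a compactum $X$ and an integer $n\geq1$, the following are equivalent.
\begin{enumerate}
\item $X$ has $\sigma$-finite $\HH^n$-measure in some compatible metric.
\item $X$ is homeomorphic to a subset of $\R^{2n+1}$ of $\sigma$-finite $\HH^n$-measure.
\item Every $n$-frame in $X$ is separated by a map whose fibers over some Cantor set in $(-1,1)^n$ are countable.
\end{enumerate}
They remain equivalent when ``$\sigma$-finite'' and ``countable'' are replaced by ``finite''.
\end{thm}

Condition (3) asks for many small fibers of a single map, while total regularity only asks for one at a time. We say that $X$ has \emph{property $(R_n)$} if for every $n$-frame and every countable set $C\subset X$, there are partitions $L_i$ between $A_i$ and $B_i$ such that $L_1\cap\dots\cap L_n$ is finite and disjoint from $C$. Thus $(R_1)$ is total regularity. Our second aim is to determine the dimensions in which Theorem \ref{EH} extends in this form. It turns out that dimension two is the only exception.

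\begin{thm}\label{high}
Let $n\geq3$. A compactum has finite $\HH^n$-measure in some compatible metric if and only if it has property $(R_n)$.
\end{thm}

\begin{thm}\label{two}
There is a two-dimensional continuum $X$ with property $(R_2)$ which has non-$\sigma$-finite $\HH^2$-measure in every compatible metric. Nevertheless, $X\times[0,1]$ is homeomorphic to a subset of $\R^7$ of finite $\HH^3$-measure.
\end{thm}

Theorem \ref{high} applies, for instance, to all compact ENR homology manifolds of dimension at least three, resolvable or not (Corollary \ref{homology}).

The embedding in Theorem \ref{main} is a limit of maps into polyhedra in general position, as in the classical proof of Szpilrajn's theorem (see \cite[Chapter VII]{HW}). There the polyhedra have measure zero. Here their volumes may tend to infinity, and we bound the volume separately along each of countably many compact subsets of $X$. The exceptional role of dimension two comes from a classical phenomenon, the one behind the Pochhammer contour: a loop in a twice punctured plane can be essential although both of its winding numbers vanish.

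\medskip
{\bf Note.} A compactum is a compact metrizable space, and all maps are continuous unless called Borel. Finite sets, including the empty set, are countable.

\medskip
Section 2 collects the tools that we need. In Section 3 we refine polyhedral models of a compactum, and in Section 4 we pass to the limit and prove Theorem \ref{main}. Section 5 contains a splitting lemma and the proof of Theorem \ref{high}. The continuum of Theorem \ref{two} is constructed in Section 6, and Section 7 shows that it has no metric of $\sigma$-finite area.

\section{Preliminaries}

\subsection{Hausdorff measures}
We write $\HH^n_\delta$ for the Hausdorff premeasure defined by covers of mesh at most $\delta$, so that $\HH^n_\delta$ increases to $\HH^n$ as $\delta\to0$. Since covering sets can be enlarged to open sets, a compact set $Z\subset\R^N$ with $\HH^n(Z)<a$ has, for each $\delta>0$, a neighborhood $V$ with $\HH^n_\delta(V)<a$.

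\begin{thm}[{\cite[2.10.11]{Federer}}]\label{coarea}
Let $X$ be a compact metric space, let $h:X\to\R^n$ be Lipschitz, and let $A\subset X$ be a Borel set with $\HH^n(A)<\infty$. Then $A\cap h^{-1}(y)$ is finite for almost every $y\in\R^n$.
\end{thm}

\subsection{Partitions and extension of maps}
A \emph{partition} between disjoint closed sets $A,B\subset X$ is a closed set whose complement is the union of two disjoint open sets containing $A$ and $B$ respectively. The zero set of a function which is negative on $A$ and positive on $B$ is a partition. Conversely, every partition is the zero set of a function $X\to[-1,1]$ equal to $-1$ on $A$ and to $1$ on $B$. Hence $(R_n)$ says that every $n$-frame is separated by a map $h$ with $h^{-1}(0)$ finite and disjoint from a prescribed countable set.

We use the following classical results (see \cite{Eng,HW}).

\begin{thm}\label{classical}
Let $Z$ be a compactum and $Z_0\subset Z$ be closed.
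\begin{enumerate}[\rm(i)]
\item {\rm(Eilenberg--Otto)} $\dim Z\leq n$ if and only if every $(n+1)$-frame in $Z$ has partitions with empty intersection.
\item If $\dim Z\leq k$, then every map $Z_0\to\Sp^k$ extends over $Z$.
\item {\rm(Borsuk)} If two maps from $Z_0$ to a compact polyhedron are homotopic and one of them extends over $Z$, then so does the other.
\item {\rm(Hopf)} If $n\geq2$, $\dim Z\leq n$ and $H^n_c(Z\setminus Z_0;\Z)=0$, then every map $Z_0\to\Sp^{n-1}$ extends over $Z$.
\end{enumerate}
\end{thm}

Simplicial complexes are finite and simplices are closed. The interior of a simplex or cell $\sigma$ is denoted by $\sigma^\circ$, the $k$-skeleton of $K$ by $K^{(k)}$, and the smallest simplex of $K$ containing a point $z$ by $\carr_K(z)$. Suppose that $\dim Z\leq n$, that $h$ maps $Z$ into a finite cell complex, and that $\sigma$ is a maximal cell of dimension greater than $n$. By Theorem \ref{classical}(ii), we can change $h$ on $h^{-1}(\sigma^\circ)$ so that this set is mapped into the boundary of $\sigma$. We call this \emph{sweeping out} $\sigma$.

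\begin{lem}\label{dim}
If $X$ satisfies condition {\rm(3)} of Theorem \ref{main} or has property $(R_n)$, then $\dim X\leq n$.
\end{lem}

\begin{proof}
Given an $(n+1)$-frame, choose partitions for the first $n$ pairs with countable intersection. Some level set of a Urysohn function for the last pair is a partition missing this countable set. Now apply Theorem \ref{classical}(i).
\end{proof}

\subsection{Maps with countable fibers}
First we put condition (3) in a relative form.

\begin{lem}\label{relative}
Suppose that $X$ satisfies condition {\rm(3)}. Let $Y\subset X$ be closed and let $\varphi$ map $Y$ into an $n$-simplex $\sigma$. Then there is a map $\varphi':Y\to\sigma$, equal to $\varphi$ on $\varphi^{-1}(\partial\sigma)$, whose fibers over some Cantor set in $\sigma^\circ$ are countable. If {\rm(3)} holds with finite fibers, then these fibers can be taken finite.
\end{lem}

\begin{proof}
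Identify $\sigma$ with $[-2,2]^n$. Let $h$ be given by (3) for the frame $A_i=\{\varphi_i\leq-1\}$, $B_i=\{\varphi_i\geq1\}$. Put $t=\max(1,|\varphi_1|,\dots,|\varphi_n|)$ and
\[\varphi'=(2-t)h+(t-1)\varphi .\]
Where $t=2$ we have $\varphi'=\varphi$. Where $t>1$, there is an $i$ with $|\varphi_i|>1$ and $h_i=\operatorname{sign}\varphi_i$, so $|\varphi'_i|\geq1$. Hence $\varphi'^{-1}(y)\subset h^{-1}(y)$ for every $y\in(-1,1)^n$.
\end{proof}

\begin{lem}\label{threads}
Let $Y$ be a compactum and let $h:Y\to\R^n$ have countable fibers over a Cantor set $P$. Then there is a Cantor set $P'\subset P$ such that $h^{-1}(P')$ is a union of countably many compact sets, on each of which $h$ is injective. If the fibers over $P$ are finite, then finitely many sets suffice.
\end{lem}

\begin{proof}
If $P\not\subset h(Y)$, take $P'$ disjoint from $h(Y)$. Otherwise, by the Lusin--Novikov theorem \cite[18.10]{Kechris}, there are Borel maps $s_j:P\to Y$ with $h^{-1}(y)=\{s_j(y):j\geq1\}$ for all $y\in P$. There is a dense $G_\delta$ subset $G$ of $P$ such that all restrictions $s_j|_G$ are continuous \cite[8.38]{Kechris}. Take a Cantor set $P'\subset G$ and the sets $s_j(P')$. If the fibers are finite, then for some $m$ the Borel set of those $y\in G$ with $h^{-1}(y)=\{s_1(y),\dots,s_m(y)\}$ is uncountable, and we choose $P'$ inside it.
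\end{proof}

\section{Refinement of polyhedral models}

In this section $(X,d)$ is a compact metric space satisfying condition (3) of Theorem \ref{main}. When (3) is assumed with finite fibers, we speak of \emph{the finite case}.

\begin{defin}
A \emph{model} $(K,f)$ of $X$ consists of a simplicial complex $K$ in $\R^{2n+1}$ of dimension at most $n$, a map $f:X\to|K|$, and, for each $n$-simplex $\sigma$, a Cantor set $P_\sigma\subset\sigma^\circ$ over which the fibers of $f$ are countable. We write $E_\sigma=f^{-1}(P_\sigma)$.
\end{defin}

The next lemma makes a model finer. In doing so it may replace a simplex by many copies. The point is that a compact set on which $f$ is injective follows only one of them.

\begin{lem}[Refinement lemma]\label{refine}
Let $(K,f)$ be a model and $\varepsilon,\eta>0$. Let $\mathcal S$ be a finite family of compact subsets of $X$ such that $f$ is injective on $S\cap E_\sigma$ for each $S\in\mathcal S$ and each $n$-simplex $\sigma$. Then there is a model $(K',f')$, each $n$-simplex of which is declared either \emph{new} or a \emph{child} of one $n$-simplex of $K$, with the following properties.
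\begin{enumerate}[\rm(a)]
\item $\mesh K'<\eta$, and $\dist(f'(x),\carr_Kf(x))<\eta$ for all $x\in X$.
\item If $d(x,x')\geq\varepsilon$, then $\carr_{K'}f'(x)$ and $\carr_{K'}f'(x')$ are disjoint.
\item If $\tau$ is a child of $\sigma$, then $E_\tau\subset E_\sigma$, and each fiber of $f'$ over $P_\tau$ lies in a fiber of $f$. Moreover, $f'^{-1}(\tau^\circ)$ is contained in $f^{-1}(\sigma^\circ)$ and in the $\varepsilon$-neighborhood of $E_\sigma$.
\item If $\tau$ is new, then $E_\tau$ is a union of countably many compact sets, called the \emph{threads} of $\tau$, on each of which $f'$ is injective. In the finite case their number $m(\tau)\geq1$ is finite; otherwise we put $m(\tau)=1$. We have
\[\sum_{\tau\text{ new}}m(\tau)\HH^n(\tau)<\eta.\]
\item For each $S\in\mathcal S$,
\[\sum_{\tau\text{ a child},\ E_\tau\cap S\neq\emptyset}\HH^n(\tau)<\eta+\sum_{E_\sigma\cap S\neq\emptyset}\HH^n(\sigma).\]
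\end{enumerate}
\end{lem}

\begin{proof}
{\bf Step 1. Making copies.} For each $n$-simplex $\sigma$ choose $y_\sigma\in P_\sigma$, and let $F$ be the union of the fibers $f^{-1}(y_\sigma)$. This is a countable compact set, so it has a closed neighborhood $V$ which is a finite disjoint union of closed sets of arbitrarily small diameter. Take a map from $X$ to a Euclidean space which distinguishes any two points at distance at least $\varepsilon$. By the Tietze theorem, we can perturb it to be constant on each of these small sets. So we get a cube $J$, a map $g:X\to J$ and $\gamma>0$ such that $\Omega=g(V)$ is finite and
\begin{equation}\label{gap}
d(x,x')\geq\varepsilon\ \Longrightarrow\ |g(x)-g(x')|\geq\gamma .
\end{equation}

Let $\theta_\sigma$ be a homothety with center $y_\sigma$ and small ratio, and put $\sigma_0=\theta_\sigma(\sigma)\subset\sigma^\circ$. By compactness, if the ratio is small enough then $f^{-1}(\sigma_0)$ lies in $V$ and in the $\varepsilon$-neighborhood of $f^{-1}(y_\sigma)$. For $S\in\mathcal S$, the set $S\cap E_\sigma\cap f^{-1}(y_\sigma)$ has at most one point, and $g$ is constant near that point. So we may also assume that
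\begin{equation}\label{onecopy}
g\text{ is constant on }S\cap E_\sigma\cap f^{-1}(\sigma_0)\text{ for each }S\in\mathcal S.
\end{equation}

Define $r:|K|\to|K|$ as the identity on $|K^{(n-1)}|$, as $\theta_\sigma^{-1}$ on $\sigma_0$, and as the radial projection from $y_\sigma$ to $\partial\sigma$ on $\sigma\setminus\sigma_0$. Then $h_0=(r\circ f,g)$ maps $X$ into the polyhedron
\[Z=\bigl(|K^{(n-1)}|\times J\bigr)\cup\bigl(|K|\times\Omega\bigr).\]
Take a triangulation $T$ of $Z$ of mesh less than $\min(\eta,\gamma)/2$, in which all sets $\sigma\times\{q\}$ with $\sigma\in K$, $q\in\Omega$, and all sets $\sigma\times J$ with $\sigma\in K^{(n-1)}$, are subcomplexes. For an $n$-simplex $\sigma$, the $n$-simplices of $T$ in $\sigma\times\Omega$ are declared its children. They are maximal simplices of $T$. The other $n$-simplices of $T$ are declared new.

\medskip
{\bf Step 2. The children.} The set $P^*_\sigma=\theta_\sigma^{-1}(P_\sigma\cap\sigma_0^\circ)\subset\sigma^\circ$ is infinite, and each of its nonempty relatively open subsets contains a Cantor set. Hence, for each $q\in\Omega$, there is a homeomorphism of $\sigma\times\{q\}$, fixing the boundary, under which the image of $P^*_\sigma\times\{q\}$ meets the interior of every child in $\sigma\times\{q\}$. Extended by the identity, these homeomorphisms define a homeomorphism $s$ of $Z$. Put $h_1=s\circ h_0$, and for each child $\tau\subset\sigma\times\{q\}$ choose a Cantor set
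\[P_\tau\subset\tau^\circ\cap s(P^*_\sigma\times\{q\}).\]
Since $r^{-1}(\sigma^\circ)=\sigma_0^\circ$, we have
\begin{equation}\label{child}
h_1^{-1}(\tau^\circ)\subset f^{-1}(\sigma_0)\cap g^{-1}(q),\quad\text{and}\quad h_1=s(\theta_\sigma^{-1}\circ f,q)\ \text{ on }h_1^{-1}(\tau^\circ).
\end{equation}
So (c) holds for $h_1$. In particular, the fibers of $h_1$ over $P_\tau$ are countable. Note also that the first coordinate of $h_1(x)$ lies in $\carr_Kf(x)$, and the second one is $g(x)$.

\medskip
{\bf Step 3. The new simplices.} By Lemma \ref{dim}, we can sweep out the simplices of $T$ of dimension greater than $n$, in order of decreasing dimension. Then apply Lemma \ref{relative} and Lemma \ref{threads} over each new simplex $\tau$, which gives $P_\tau$ and the threads of $\tau$. We obtain a map $h_2:X\to|T^{(n)}|$ with $h_2(x)\in\carr_Th_1(x)$ for all $x$. As the children are maximal in $T$, the preimages of their interiors are unchanged, and $h_2=h_1$ on them.

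\medskip
{\bf Step 4. General position.} Let $p:Z\to|K|$ be the projection. Moving the images of the vertices into general position, we get an embedding $e:|T^{(n)}|\to\R^{2n+1}$ which is affine on simplices and as close to $p$ as we like. Put $K'=e(T^{(n)})$ and $f'=e\circ h_2$, and transport the Cantor sets by $e$. Then (c) holds, and (b) follows from \eqref{gap} since $\mesh T<\gamma/2$.

The remaining properties hold when $e$ is close enough to $p$. For (a), this follows from $\mesh T<\eta/2$ and the last sentence of Step 2. For (d), note that the numbers $m(\tau)$ do not depend on $e$, and that $p$ maps each new simplex into $|K^{(n-1)}|$. Finally, fix $S\in\mathcal S$ and an $n$-simplex $\sigma$. The children $\tau$ of $\sigma$ with $E_\tau\cap S\neq\emptyset$ exist only if $E_\sigma\cap S\neq\emptyset$. By \eqref{onecopy} and \eqref{child}, they all lie in a single copy $\sigma\times\{q\}$, so the measures of their images under $p$ add up to at most $\HH^n(\sigma)$. This gives (e).
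\end{proof}

\section{A characterization of compacta of $\sigma$-finite measure}

\begin{proof}[Proof of Theorem \ref{main}]
We treat both versions together. Clearly (2) implies (1).

\medskip
$(1)\Rightarrow(3)$. In the given metric, every frame is separated by a Lipschitz map $h$. Cover $X$ by countably many Borel sets of finite measure. By Theorem \ref{coarea}, almost every fiber of $h$ is countable, and almost every fiber is finite if $\HH^n(X)<\infty$. A set of full measure in $(-1,1)^n$ contains a Cantor set.

\medskip
$(3)\Rightarrow(2)$. Fix a metric $d$ on $X$. We construct models $(K_k,f_k)$, starting with a single point $K_0$. The model $(K_{k+1},f_{k+1})$ is obtained from $(K_k,f_k)$ by Lemma \ref{refine}, with $\varepsilon=1/(k+1)$ and with $\mathcal S_k$ and $\eta_k$ chosen as follows.

Let $S$ be a thread of a new simplex $\sigma\in K_j$. For $k\geq j$, put
\[S_k=S\cap\bigcup\{E_\tau:\tau\in K_k\text{ is a descendant of }\sigma\},\qquad v_k(S)=\sum_{\tau\in K_k,\ E_\tau\cap S_k\neq\emptyset}\HH^n(\tau),\]
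where $\sigma$ counts as its own descendant. The sets $E_\tau$ with $\tau\in K_k$ are pairwise disjoint, so $S_k$ meets $E_\tau$ only for descendants $\tau$ of $\sigma$. By (c), the compact sets $S_k$ decrease, and $f_k$ is injective on each $S_k\cap E_\tau$. Enumerate the threads of each new simplex. At stage $k$ we \emph{track} the first $k$ threads of each new simplex of $K_1,\dots,K_k$; in the finite case we track all their threads. Let $\mathcal S_k$ be the family of the sets $S_k$, indexed by the tracked threads. Choose $\eta_k>0$ so small that:
\begin{enumerate}[(i)]
\item $(1+\#\mathcal S_k)\eta_k\leq2^{-k}$, and $\eta_k\leq\eta_{k-1}/2$ if $k\geq1$;
\item disjoint simplices of $K_k$ are at distance greater than $8\eta_k$;
\item for every union $Z$ of simplices of $K_k$, the closed $4\eta_k$-neighborhood $V$ of $Z$ satisfies $\HH^n_{2^{-k}}(V)\leq\HH^n(Z)+2^{-k}$.
\end{enumerate}

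By (a), $\|f_{j+1}-f_j\|\leq\eta_{j-1}+\eta_j$ for $j\geq1$. So $f_k$ converges uniformly to a map $f:X\to\R^{2n+1}$, and
\begin{equation}\label{near}
\dist(f(x),\carr_{K_k}f_k(x))\leq\eta_k+\sum_{j>k}(\eta_{j-1}+\eta_j)\leq4\eta_k .
\end{equation}
By (b), (ii) and \eqref{near}, $f$ is injective, hence an embedding.

\medskip
\noindent{\bf Claim 1.} For each thread $S$, the set $S_\infty=\bigcap_kS_k$ satisfies $\HH^n(f(S_\infty))<\infty$. In the finite case, the sum of these measures over all threads is at most $2$.

\medskip
By (iii) and \eqref{near}, $\HH^n_{2^{-k}}(f(S_\infty))\leq v_k(S)+2^{-k}$. Thus
\[\HH^n(f(S_\infty))\leq\liminf_{k\to\infty}v_k(S).\]
When $S$ is tracked at stage $k$, (e) gives $v_{k+1}(S)\leq v_k(S)+\eta_k$. Every thread is tracked at all large stages, so $v_k(S)$ is bounded. In the finite case, let $V_k$ be the sum of $v_k(S)$ over all threads tracked at stage $k$. Then $V_0=0$, and (d), (e) and (i) give $V_{k+1}\leq V_k+2^{-k}$. The second assertion follows from Fatou's lemma.

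\medskip
\noindent{\bf Claim 2.} The sets $f(S_\infty)$ cover $f(X)$ up to an $\HH^n$-null set.

\medskip
For $k\geq1$, let $R_k$ be the set of $x$ such that $f_k(x)$ is not in the interior of a child. For such $x$, the carrier of $f_k(x)$ is new or has dimension less than $n$. So (d), (iii) and \eqref{near} give $\HH^n_{2^{-k}}(f(R_k))\leq3\cdot2^{-k}$. Hence the set of points lying in infinitely many $R_k$ has $\HH^n$-null image.

Let $x$ be any other point. For all large $k$, we have $f_k(x)\in\tau_k^\circ$ for some child $\tau_k$. By (c), $\tau_{k+1}$ is a child of $\tau_k$, so all these simplices descend from one new simplex $\sigma$. For large $k$ and $j\geq k$, (c) also gives
\[\dist(x,E_{\tau_k})\leq\dist(x,E_{\tau_j})\leq1/(j+1).\]
Therefore $x\in E_{\tau_k}\subset E_\sigma$ for all large $k$. If $S$ is a thread of $\sigma$ containing $x$, then $x\in S_\infty$. This proves Claim 2.

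\medskip
There are countably many threads. So $f(X)$ has $\sigma$-finite measure, and it has finite measure in the finite case.
\end{proof}

\section{A splitting lemma in dimension at least three}

Property $(R_n)$ provides uncountably many maps, each with one finite fiber. We now merge them into one map. Fix a compact metric space $X$ and an integer $m$. We write $B(c,r)$ for a closed ball in $\R^n$.

\begin{defin}
An uncountable indexed family of maps $g_\alpha:X\to\R^n$ is \emph{sparse at $c$} if the sets $g_\alpha^{-1}(c)$ are pairwise disjoint and have at most $m$ points each. A ball $B=B(c,r)$ is \emph{flexible} for a map $h:X\to\R^n$ if there is a family, sparse at $c$, whose members all agree with $h$ outside $h^{-1}(B^\circ)$.
\end{defin}

Call a member $g$ of a family \emph{typical} if each uniform neighborhood of $g$ contains $g_\alpha$ for uncountably many $\alpha$. As $C(X,\R^n)$ is separable, all but countably many members are typical.

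\begin{lem}\label{typical}
If $g$ is a typical member of a family which is sparse at $c$, then every ball $B(c,r)$ is flexible for $g$.
\end{lem}

\begin{proof}
Take $\chi:X\to[0,1]$ equal to $1$ where $|g-c|\leq r/2$ and to $0$ where $|g-c|\geq r$. If $\|g_\alpha-g\|<r/2$, then $g+\chi\cdot(g_\alpha-g)$ has the same fiber over $c$ as $g_\alpha$. These maps form the required family.
\end{proof}

\begin{lem}[Splitting lemma]\label{split}
Suppose that $n\geq3$ and $\dim X\leq n$. Let $B$ be flexible for $h$ and let $\varepsilon>0$. Then there are a map $h':X\to\R^n$ and disjoint balls $B_0,B_1\subset B^\circ$ of radius less than $\varepsilon$ such that:
\begin{enumerate}[\rm(i)]
\item $h'=h$ outside $h^{-1}(B^\circ)$, and $h'(h^{-1}(B))\subset B$;
\item each $B_i$ is flexible for $h'$, and $h'^{-1}(B_i)$ is covered by $m$ sets of diameter less than $\varepsilon$.
\end{enumerate}
\end{lem}

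\begin{proof}
We may assume that $B$ is centered at $0$. From the family witnessing flexibility, choose typical members $g_0,g_1$ with different indices. Their zero sets are disjoint finite subsets of $h^{-1}(B^\circ)$. Choose distinct points $c_0,c_1\in B^\circ$. For small $r<\varepsilon$, the balls $B(c_i,r)$ are disjoint and lie in $B^\circ$, and the sets $Y_i=\{|g_i|\leq r\}$ are disjoint, lie in $h^{-1}(B^\circ)$, and are each covered by $m$ sets of diameter less than $\varepsilon$. Since $Y_i$ shrinks to a finite set on which $g_{1-i}\neq0$, we may also assume that $g_{1-i}|_{Y_i}$ is null-homotopic in $\R^n\setminus\{0\}$.

Put $h'=c_i+g_i$ on $Y_i$ and $h'=h$ outside $h^{-1}(B^\circ)$. Let
\begin{align*}
Z&=h^{-1}(B)\cap\{|g_0|\geq r\}\cap\{|g_1|\geq r\},\\
Z_0&=h^{-1}(\partial B)\sqcup\{|g_0|=r\}\sqcup\{|g_1|=r\},\\
W&=B\setminus\bigl(B(c_0,r)^\circ\cup B(c_1,r)^\circ\bigr).
\end{align*}
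We claim that $h'|_{Z_0}$ extends to a map $Z\to W$.

Define $p=(p_0,p_1):W\to\Sp^{n-1}\times\Sp^{n-1}$ by $p_i(w)=(w-c_i)/|w-c_i|$. On $Z_0$, the map $p_i\circ h'$ is homotopic to $g_i/|g_i|$. Indeed, on $h^{-1}(\partial B)$ we have $h'=g_i$ and we can slide $c_i$ to $0$; on $\{|g_i|=r\}$ the two maps are equal; and on $\{|g_{1-i}|=r\}$ both are null-homotopic. As $g_i/|g_i|$ is defined on all of $Z$, Borsuk's theorem shows that $p\circ h'|_{Z_0}$ extends over $Z$.

The map $p_i$ has degree one on $\partial B(c_i,r)$ and degree zero on $\partial B(c_{1-i},r)$. Hence there is a homotopy equivalence $q:W\to\Sp^{n-1}\vee\Sp^{n-1}$ which, as a map into $\Sp^{n-1}\times\Sp^{n-1}$, is homotopic to $p$. So $q\circ h'|_{Z_0}$ extends to a map of $Z$ into the product. The product is obtained from the wedge by attaching one cell of dimension $2n-2$, and $2n-2>n$ because $n\geq3$. Sweeping out this cell gives an extension with values in the wedge. Composing with a homotopy inverse of $q$ and using Borsuk's theorem again, we obtain the claim.

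Now $h'$ is defined on $X$ and satisfies (i). Put $B_i=B(c_i,r/2)$. Then $h'^{-1}(B_i)=\{|g_i|\leq r/2\}\subset Y_i$. By Lemma \ref{typical}, $B(0,r/2)$ is flexible for $g_i$. Take a family witnessing this, add $c_i$ to its members on $Y_i$, and extend them by $h'$ outside $Y_i$. This shows that $B_i$ is flexible for $h'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{high}]
Suppose that $X$ has a metric of finite measure. By Theorem \ref{main}, every frame is separated by a map with uncountably many finite fibers over $(-1,1)^n$. One of these fibers, say $h^{-1}(y)$, misses a given countable set, and the sets $\{h_i=y_i\}$ are the required partitions.

Conversely, assume $(R_n)$. Then $\dim X\leq n$ by Lemma \ref{dim}. Fix a frame. By transfinite induction, there are $\aleph_1$ separating maps with pairwise disjoint finite zero sets. For some $m$, uncountably many of them form a family which is sparse at $0$. Let $h_0$ be a typical member. The ball $B_\emptyset=B(0,1/2)$ is flexible for $h_0$.

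Applying Lemma \ref{split} in one ball does not affect the preimage or the flexibility of a disjoint ball. So repeated application gives maps $h_k$ and pairwise disjoint balls $B_s$, $s\in\{0,1\}^k$, of radius at most $2^{-k}$, with $B_{s0}\cup B_{s1}\subset B_s^\circ$, such that for $k\geq1$ each $h_k^{-1}(B_s)$ is covered by $m$ sets of diameter at most $2^{-k}$. If $h_k(x)\in B_s$ for some $s\in\{0,1\}^k$, then $h_j(x)\in B_s$ for all $j\geq k$. Otherwise $h_j(x)=h_k(x)$ for all $j\geq k$.

Thus $h_k$ converges uniformly to a map $h$ which still separates the frame, and $h^{-1}(B_s)=h_k^{-1}(B_s)$ for $s\in\{0,1\}^k$. Every fiber of $h$ over the Cantor set $\bigcap_k\bigcup_{s\in\{0,1\}^k}B_s$ therefore has at most $m$ points. The finite version of Theorem \ref{main} completes the proof.
\end{proof}

\begin{cor}\label{homology}
Every compact ENR homology $n$-manifold $X$ without boundary, $n\geq3$, is homeomorphic to a subset of $\R^{2n+1}$ of finite $\HH^n$-measure.
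\end{cor}

\begin{proof}
The space $X$ is locally connected and $n$-dimensional, and $H^n_c(A;\Z)=0$ for each proper closed subset $A$ of a connected open set (see \cite[\S V.16]{Bredon}). Let $\varphi$ separate a frame and let $C$ be countable. Cover $\varphi^{-1}(0)$ by finitely many components $V^j$ of $\varphi^{-1}((-1,1)^n)$, and choose $x_j\in V^j\setminus C$. Take connected open sets $V^j=V^j_0\supset V^j_1\supset\cdots$ whose closures shrink to $x_j$. By Hopf's theorem, the map $\varphi/|\varphi|$ on $X\setminus\bigcup_jV^j_0$ extends successively over the sets $X\setminus\bigcup_jV^j_k$. This gives $\theta:X\setminus F\to\Sp^{n-1}$, where $F$ is the set of the points $x_j$. Multiply $\theta$ by a nonnegative function on $X$ vanishing exactly on $F$. The zero sets of the coordinates of the resulting map are partitions with intersection $F$. So $X$ has property $(R_n)$, and Theorems \ref{high} and \ref{main} apply.
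\end{proof}

\section{A continuum with many tori}

For $n=2$, the cell swept out in Lemma \ref{split} is the top cell of a torus, and the argument breaks down. We now build this obstruction into a space at every place and every scale.

\subsection{The construction}
A \emph{disc} means a space homeomorphic to the closed unit disc. A \emph{figure eight} in a disc $S$ is a triple of discs $(A,B,\Delta)$ such that $A\cup B\subset\Delta\subset S^\circ$ and $A\cap B$ is a single boundary point of both $A$ and $B$.

\begin{lem}\label{eights}
Let $S$ be a disc with a metric and let $c>0$. There is a sequence of figure eights $(A,B,\Delta)$ in $S$ such that the diameters of the discs $\Delta$ are less than $c$ and tend to $0$, and with the following property. If $x\in S^\circ$ and $\delta>0$, then for every $x'\neq x$ in $S$ close enough to $x$, some term satisfies $x\in A^\circ$, $x'\in B^\circ$ and $\diam\Delta<\delta$.
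\end{lem}

\begin{proof}
Identify $S^\circ$ with $\R^2$. Choose $r_j$ strictly decreasing to $0$ so that each Euclidean disc $B(x,2r_j)$ with $|x|\leq j$ has diameter less than $c/j$ in the given metric. Consider the compact set of pairs $(x,x')$ with $|x|\leq j$ and $r_{j+1}\leq|x-x'|\leq r_j$. For such a pair, take
\[A=B(x,|x-x'|/2),\qquad B=B(x',|x-x'|/2),\qquad\Delta=B(x,2r_j).\]
Finitely many of the sets $A^\circ\times B^\circ$ cover this compact set. Collect the corresponding figure eights for all $j\geq1$.
\end{proof}

Let $H=H_0\oplus H_1\oplus\cdots$ be the Hilbert sum of $H_0=\R^2$ and $H_k=\R^3$, $k\geq1$. Let $\pi_k$ be the orthogonal projection onto $H_0\oplus\dots\oplus H_k$. Let $T$ be the torus, and let $W\subset T$ be the union of a meridian and a longitude. Since $T/W$ is a sphere, there is a map $\beta:T\to\R^3$ with $|\beta|\leq1$ which vanishes exactly on $W$ and is injective on $T\setminus W$.

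We construct continua $X_k\subset H_0\oplus\dots\oplus H_k$. At each stage $k$, finitely many discs in $X_k$ are declared \emph{sheets}, and each of them receives a sequence of figure eights from Lemma \ref{eights} with $c=2^{-k}$. We start with $X_0=[-1,1]^2$, which is the only sheet of stage $0$. At each stage $k\geq1$ we process one figure eight $(A_k,B_k,\Delta_k)$ of an earlier sheet. By the usual diagonal bookkeeping, each figure eight of each sheet is processed exactly once.

To process it, put $W_k=\partial A_k\cup\partial B_k$, and extend a homeomorphism $W\to W_k$ to a map $\rho_k:T\to\Delta_k$. Regarding $\beta$ as a map into $H_k$, set
\[T_k=\{\rho_k(z)+2^{-k}\beta(z):z\in T\},\qquad X_k=X_{k-1}\cup T_k .\]
Then $T_k$ is an embedded torus, $T_k\cap X_{k-1}=W_k$, and $\pi_{k-1}(T_k)\subset\Delta_k$. The sheets of stage $k$ are:
\begin{itemize}
\item finitely many discs in $T_k$ whose interiors cover $T_k$;
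\item a disc $A_k^+$, the union of $A_k$ and a one-sided closed collar of $\partial A_k$ in $T_k$;
\item a disc $B_k^+$, obtained from $B_k$ in the same way.
\end{itemize}

Finally, let
\[X=\{x\in H:\pi_k(x)\in X_k\text{ for all }k\}.\]
Then $X$ is closed, it contains every $X_k$, and $\|x-\pi_k(x)\|\leq2^{-k}$ for $x\in X$. So $X$ is a continuum. By the choice of the constants $c$, we have
\begin{equation}\label{null}
\diam(\Delta_k\cup T_k)\to0\quad(k\to\infty).
\end{equation}

\subsection{Partitions with finite intersection}

\begin{prop}\label{R}
The continuum $X$ has property $(R_2)$, and $X\times[0,1]$ has property $(R_3)$.
\end{prop}

\begin{proof}
We treat both statements together. Let $I$ be a point if $n=2$, and $I=[0,1]$ if $n=3$. Put $Y=X\times I$ and $Y_k=X_k\times I$, and write $\pi_k$ also for the projection $Y\to Y_k$. Let $\varphi:Y\to[-1,1]^n$ separate a frame, let $C\subset Y$ be countable, and put $\delta=1/10$. It suffices to find $\psi:Y\to\R^n$ with $\|\psi-\varphi\|<1$ whose zero set is finite and misses $C$.

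Put $r_k=\diam(\Delta_k\cup T_k)+1/k$ and $a_k=2^{-k}+\sup_{j>k}r_j$. By \eqref{null}, $a_k\to0$. Fix $N$ such that $|\varphi(x)-\varphi(x')|<\delta$ whenever $\dist(x,x')\leq a_N$.

\medskip
{\bf Step 1.} There is $\psi_0:Y_N\to\R^n$ with $|\psi_0-\varphi|<\delta$ whose zero set $F$ is finite and misses $C$ and all the sets $W_j\times I$, $j\geq1$. For $n=3$, we also require that the \emph{heights}, that is, the $I$-coordinates, of the points of $F$ lie in $(0,1)$.

We define $\psi_0$ on $Y_0,\dots,Y_N$ in turn. Suppose it is defined on $Y_{k-1}$. Extend it over $Y_k$ by the Tietze theorem, keeping $|\psi_0-\varphi|<\delta$. It has no zeros on $W_k\times I$, so the new zeros form a compact subset of the $n$-manifold $(T_k\setminus W_k)\times I$. After a small compactly supported perturbation, they form a finite set in the interior of this manifold. The set $C\cup\bigcup_j(W_j\times I)$ is meager there, since each $W_j\times I$ is compact and has dimension $n-1$. Composing with a small homeomorphism supported near the new zeros, we move them off this set. The same argument applies to $Y_0$.

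\medskip
{\bf Step 2.} Put $\theta_N=\psi_0/|\psi_0|$. For $k>N$ we extend $\theta_{k-1}$ to a map $\theta_k:Y_k\setminus F\to\Sp^{n-1}$ such that
\begin{equation}\label{stable}
\theta_k(x)=\theta_{k-1}(\pi_{k-1}(x))\quad\text{whenever }\dist(x,F)>r_k .
\end{equation}
If $\Delta_k\times I$ misses $F$, take $\theta_k=\theta_{k-1}\circ\pi_{k-1}$. Suppose that it meets $F$.

Let $n=2$. Then all of $T_k$ is within $r_k$ of $F$, so any extension will do. The map $\theta_{k-1}$ is defined on $W_k$, and it extends over $T_k$, because the $2$-cell of $T_k$ is attached along a commutator and the fundamental group of $\Sp^1$ is abelian.

Let $n=3$. Surround the heights of the points of $F\cap(\Delta_k\times I)$ by disjoint closed intervals of length at most $1/k$. Outside the interiors of these intervals, use the formula $\theta_{k-1}\circ\pi_{k-1}$. For each interval $[s,t]$, it remains to extend the resulting map
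\[(W_k\times[s,t])\cup(T_k\times\{s,t\})\longrightarrow\Sp^2\]
over the single $3$-cell of $T_k\times[s,t]$. The cellular boundary of this cell is $\pm(T_k\times\{t\}-T_k\times\{s\})$. On each of these two tori our map has degree zero, since it factors through the disc $\Delta_k\times\{t\}$ or $\Delta_k\times\{s\}$. So the extension exists. As $T_k\times[s,t]$ is within $r_k$ of $F$, \eqref{stable} holds.

\medskip
{\bf Step 3.} By \eqref{stable}, for $j\geq k\geq N$ we have $\theta_j\circ\pi_j=\theta_k\circ\pi_k$ on the open set $\{x\in Y:\dist(x,F)>a_k\}$. So these maps define a map $\theta:Y\setminus F\to\Sp^{n-1}$. Put
\[\psi(x)=\Bigl(|\psi_0(\pi_N(x))|+\delta\min\bigl(1,\dist(x,F)\bigr)\Bigr)\theta(x)\]
for $x\notin F$, and $\psi=0$ on $F$. Then $\psi$ is continuous and its zero set is $F$. We have $|\psi_0\circ\pi_N-\varphi|<2\delta$ on $Y$. If $\dist(x,F)>a_N$, then $\theta(x)=\theta_N(\pi_N(x))$, and so $|\psi(x)-\varphi(x)|<3\delta$. Otherwise $|\varphi(x)|<2\delta$ and $|\psi(x)|<5\delta$. Hence $\|\psi-\varphi\|<7\delta<1$.
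\end{proof}

\section{Nonexistence of metrics of $\sigma$-finite area}

Let $X$ be the continuum of Section 6, and fix a map $h:X\to\R^2$. If $G\subset X$ is a disc and $y\notin h(\partial G)$, we denote by $\deg(G,y)$ the winding number of $h|_{\partial G}$ around $y$; within one sheet, all discs are oriented alike. We say that $G$ \emph{covers} $y$ if $y\notin h(\partial G)$ and $\deg(G,y)\neq0$. In that case $y\in h(G)$, and $G$ covers all points near $y$.

Let $S$ be a sheet. A point $z\in S^\circ$ is \emph{essential for $y$ in $S$} if each neighborhood of $z$ in $S$ contains a disc which covers $y$. This depends only on the germ of $S$ at $z$. The essential points form a closed subset of $S^\circ\cap h^{-1}(y)$.

We shall use the following elementary remark. A countable compact set $Q$ in the interior of a surface is covered by the interiors of finitely many pairwise disjoint discs, each lying in a prescribed neighborhood of some point of $Q$ which it contains. To see this, enumerate $Q$, and repeatedly put a small disc around the first uncovered point, disjoint from the earlier discs and with boundary missing $Q$. By compactness, the process stops.

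\begin{lem}\label{degree}
Let $S$ be a sheet, let $G\subset S^\circ$ be a disc, and let $y\notin h(\partial G)$ have a countable fiber. If $G$ contains no essential point for $y$, then $\deg(G,y)=0$. If it contains exactly one, then $\deg(G,y)\neq0$.
\end{lem}

\begin{proof}
In the first case, the remark covers $G\cap h^{-1}(y)$ by disjoint discs of degree zero in $G^\circ$, and the degree is additive. In the second case, take a disc $G'\subset G^\circ$ which covers $y$. By the first case, it contains the essential point. Cover the rest of $G\cap h^{-1}(y)$ by disjoint discs of degree zero in $G^\circ\setminus G'$. Then $\deg(G,y)=\deg(G',y)\neq0$.
\end{proof}

Call a disc \emph{flat} if it lies in the interior of a sheet.

\begin{lem}[Doubling lemma]\label{double}
Suppose that $h$ has countable fibers over a Cantor set $P$, and that a flat disc $G$ covers every point of $P$. Let $U\supset G$ be open in $X$. Then there are a Cantor set $P'\subset P$ and two disjoint flat discs in $U$, each of which covers every point of $P'$.
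\end{lem}

\begin{proof}
Let $S$ be a sheet with $G\subset S^\circ$. For $y\in P$, the essential points for $y$ in $G$ form a countable compact subset of $G^\circ$, which is nonempty by Lemma \ref{degree}. Choose an isolated point $x(y)$ of it. As $S$ has a countable base, there is an open set $O\subset G^\circ$ such that, for uncountably many $y\in P$, the point $x(y)$ is the only essential point for $y$ in $O$. These points $x(y)$ are distinct, so one of them, $x=x(y)$, is a limit of others.

Take another one, $x'=x(y')$, very close to $x$. By Lemma \ref{eights} and \eqref{null}, there is a figure eight $(A_k,B_k,\Delta_k)$ of $S$ with
\[x\in A_k^\circ,\qquad x'\in B_k^\circ,\qquad\Delta_k\subset O,\qquad T_k\subset U.\]
Note that $x,x'\notin T_k$.

\medskip
\noindent{\bf Claim.} Some point of $T_k$ is essential for $y$ or for $y'$ in some sheet.

\medskip
Suppose not, and put $Q=T_k\cap h^{-1}(\{y,y'\})$. As $Q$ is countable, the interior of the collar defining $A_k^+$ contains a circle $a$ parallel to $\partial A_k$ which misses $Q$. It bounds a disc $A'$ with $A_k\subset A'\subset(A_k^+)^\circ$. We have $A'\setminus A_k^\circ\subset T_k$, and at points of $A_k^\circ$ the sheets $A_k^+$ and $S$ have the same germ. So, in the sheet $A_k^+$, the disc $A'$ contains exactly one essential point for $y$, namely $x$, and none for $y'$. By Lemma \ref{degree}, the winding numbers of $h|_a$ around $(y,y')$ are $(d,0)$ with $d\neq0$. In the same way, $B_k^+$ gives a circle $b\subset T_k\setminus Q$ with winding numbers $(0,d')$, where $d'\neq0$.

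By the remark and our assumption, $Q$ is covered by the interiors of finitely many disjoint discs in $T_k\setminus(a\cup b)$, each of which is mapped into a small ball around one of the points $y,y'$ and has degree zero at that point. Redefine $h$ inside each disc, so that it takes values in the corresponding punctured ball. We obtain a map
\[T_k\longrightarrow\R^2\setminus\{y,y'\}\]
which agrees with $h$ on $a\cup b$. The image of the fundamental group of $T_k$ is an abelian subgroup of a free group, so it is cyclic. But its image in $H_1(\R^2\setminus\{y,y'\};\Z)=\Z^2$ contains $(d,0)$ and $(0,d')$. This contradiction proves the claim.

\medskip
Suppose that $w\in T_k$ is essential for $y$; the case of $y'$ is the same, with $x'$ in place of $x$. Then $w$ and $x$ are distinct points of $U$, and near them we find two disjoint flat discs in $U$ which cover $y$. They cover all points in a neighborhood of $y$, and this neighborhood contains a Cantor subset of $P$.
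\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
By Proposition \ref{R} and Lemma \ref{dim}, $X$ has property $(R_2)$ and $\dim X\leq2$. As $X$ contains a square, $\dim X=2$. By Proposition \ref{R} and Theorems \ref{high} and \ref{main}, $X\times[0,1]$ embeds in $\R^7$ with finite $\HH^3$-measure.

Suppose that $X$ has $\sigma$-finite $\HH^2$-measure in some compatible metric. Consider the frame formed by the two pairs of opposite sides of the square $X_0$. By Theorem \ref{main}, it is separated by a map $h$ with countable fibers over a Cantor set $P_0\subset(-1,1)^2$. The straight line homotopy from $h|_{\partial X_0}$ to the identity stays in $\partial X_0$. So $X_0$ covers every point of $P_0$, and so does a slightly smaller square, which is a flat disc.

Start with this disc and $U_\emptyset=X$, and apply Lemma \ref{double} repeatedly, treating the discs of each generation one after another. We obtain Cantor sets $P_0\supset P_1\supset\cdots$ and open sets $U_s\subset X$, indexed by finite binary words, such that $\overline{U_{s0}}$ and $\overline{U_{s1}}$ are disjoint subsets of $U_s$, and for $s\in\{0,1\}^k$ the set $U_s$ contains a flat disc covering every point of $P_k$.

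Take $y\in\bigcap_kP_k$. The compact set $h^{-1}(y)$ meets every $U_s$. Hence it meets $\bigcap_k\overline{U_{s_1\cdots s_k}}$ for each infinite binary sequence $(s_k)$, and these intersections are pairwise disjoint. So $h^{-1}(y)$ is uncountable, which contradicts $y\in P_0$.
\end{proof}

\end{document}
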